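# A linear-algebra proof of the complete integrability of higher pentagram maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gekhtman, Shapiro, Tabachnikov and Vainshtein showed that the higher pentagram maps $T_k$ are completely integrable. We give a short proof of the whole theorem, including the invariance and rank of the Poisson bracket and the independence of the integrals. The tools are block determinants, the formula for the derivative of a determinant, and partial fractions.

## 1. The theorem

Fix integers $k,n\ge2$ and put
$$m=k-1,\qquad d=\gcd(m,n).$$
The phase space is $\mathbb R^{2n}$, with coordinates $x_i,y_i$ indexed by $i\in\mathbb Z/n$. Write $\sigma_i=x_i+y_i$. With $r=\lfloor k/2\rfloor-1$ and $r'=k-2-r$, the map $T_k$ of [GSTV1] is
$$x_i\mapsto x_{i-r'-1}\frac{\sigma_{i+r}}{\sigma_{i-r'-1}},\qquad y_i\mapsto y_{i-r'}\frac{\sigma_{i+r+1}}{\sigma_{i-r'}}.$$
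For $k=3$ it is the pentagram map.

Let $X_i=x_i\,\partial/\partial x_i$ and $Y_i=y_i\,\partial/\partial y_i$. The bracket is $\{f,g\}=\pi(df,dg)$, where
$$\pi=-\sum_{i\in\mathbb Z/n}\Big(\sum_{l=1}^{m-1}X_i\wedge X_{i+l}+\sum_{l=1}^{m}Y_i\wedge\big(Y_{i+l}+X_{i+l}-X_{i+1-l}\big)\Big).\tag{1}$$
It satisfies the Jacobi identity because the fields $X_i,Y_i$ commute. For $n\ge2k-1$ it is exactly the bracket of [GSTV1], whose nonzero values are
$$\begin{aligned}
\{x_i,x_{i+l}\}&=-x_ix_{i+l}\ \ (1\le l\le k-2),&\quad \{y_i,y_{i+l}\}&=-y_iy_{i+l}\ \ (1\le l\le k-1),\\
\{y_i,x_{i+l}\}&=-y_ix_{i+l}\ \ (1\le l\le k-1),&\quad \{y_i,x_{i-l}\}&=y_ix_{i-l}\ \ (0\le l\le k-2).
\end{aligned}$$

Define $k\times k$ matrices
$$L_i=\begin{pmatrix}\lambda x_i&\sigma_i\\ \lambda&1\end{pmatrix}\ \ (k=2),\qquad
L_i=\begin{pmatrix}0&\cdots&0&x_i&\sigma_i\\ \lambda&&&&0\\ &1&&&\vdots\\ &&\ddots&&0\\ &&&1&1\end{pmatrix}\ \ (k\ge3),$$
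where the subdiagonal is $\lambda,1,\dots,1$. Put $M(\lambda)=L_1\cdots L_n$ and
$$\det(M(\lambda)-z)=\sum_{i,j\ge0}I_{ij}(x,y)\,z^i\lambda^j .$$

**Theorem.** *For all $k,n\ge2$:*

(a) *Every $I_{ij}$ is invariant under $T_k$.*

(b) *$T_k$ preserves $\pi$, and $\pi$ has rank $2(n-d)$ wherever all $x_i,y_i$ are nonzero.*

(c) *The $I_{ij}$ Poisson commute.*

(d) *Exactly $n+d$ of the $I_{ij}$ are nonconstant, and their differentials are linearly independent on a dense Zariski open set.*

The differentials of commuting functions span an isotropic subspace, so at most $2n-\frac12\operatorname{rank}\pi=n+d$ of them can be independent. Thus the $I_{ij}$ form a complete involutive family, and $T_k$ is completely integrable. This is the main theorem of [GSTV1].

Two details of [GSTV1] need comment. Its sum over $i,j$ is printed as starting at $1$. Apart from constants, this omits only the Casimir $I_{0n}=\pm\prod y_i$, which makes no difference on symplectic leaves. Also, its list of two or four Casimirs is complete only for $d\le2$, since the corank is $2d$.

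## 2. Earlier proofs, and what is new

For $k=3$, Schwartz [Sch] constructed the integrals and proved their independence. Ovsienko, Schwartz and Tabachnikov [OST1, OST2] found the bracket and proved involutivity by a combinatorial cancellation argument. Soloviev [So] gave an algebro-geometric treatment.

For general $k$ there are three approaches.

* **Networks.** The theorem was announced in [GSTV1] and proved in [GSTV2]. Invariance comes from Postnikov moves on a torus. Involutivity comes from the theorem of [GSV] that boundary measurement is a Poisson map to the trigonometric R-matrix bracket.
* **Dimers.** Goncharov and Kenyon [GK, Theorem 3.7] prove integrability for all minimal bipartite graphs on a torus. They obtain involutivity from pairs of matchings, and independence from the spectral transform to curves with divisors. Their systems are identified with loop-group systems in [FM] and with network systems in [I2].
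* **Refactorization.** Izosimov [I1] derives an invariant bracket and commuting integrals from the Poisson–Lie group of pseudo-difference operators. That paper leaves completeness aside.

These theories cover many other systems. What is new here is a proof for $T_k$ that needs none of them and treats all $k,n\ge2$ uniformly. It rests on three observations.

1. Up to a shift of indices, $T_k$ is a product of two reflections of the indices, made in two different coordinate systems. Each changes the sign of $\pi$ term by term (§4).
2. The Hamiltonian vector field of the spectral determinant is given by two diagonals of an inverse matrix. Involutivity then follows by using the identity $A(B-\lambda A)^{-1}B=B(B-\lambda A)^{-1}A$ twice (§5).
3. The integrals are polynomials, so their independence can be tested on the locus $\sigma=0$, where $T_k$ is undefined. There the matrix factorizes, and the test reduces to summing a geometric progression (§6).

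Several ideas are borrowed. The matrix $K$ below is a form of the linear recurrence for corrugated polygons in [GSTV1], and is a Kasteleyn matrix as in [GK, I2]. Identity (5) is an explicit form of the refactorization in [I1]. Writing the pentagram map as a product of two involutions goes back to [Sch]. Obtaining Lax equations by truncating resolvents or powers of an operator is classical [GD, vMM]. No result from these papers is assumed below.

## 3. An $n\times n$ determinant, and proof of (a)

We identify a periodic sequence $a$ with the matrix $\operatorname{diag}(a_1,\dots,a_n)$, and write $a^{(l)}_i=a_{i+l}$. For $z\ne0$ let $S=S_z$ be the twisted shift
$$S(v_1,\dots,v_n)^{\mathsf T}=(v_2,\dots,v_n,zv_1)^{\mathsf T}.$$
Then $Sa=a^{(1)}S$, $S^n=z$ and $\det(1-S)=1-z$. Put
$$A=xS^m+yS^{m+1},\qquad B=1-S,\qquad K=B-\lambda A,\qquad P(\lambda,z)=\det K.$$
Since $y=\sigma-x$, we also have
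$$K=(1-\lambda xS^m)B-\lambda\sigma S^{m+1}.\tag{2}$$

**Lemma 1.** *$P(\lambda,z)=\det(1-zM(\lambda))$. Hence the $I_{ij}$ are, up to sign, the coefficients of $P$.*

*Proof.* Consider the linear system
$$v_i-L_iv_{i+1}=0\quad(1\le i\le n),\qquad v_i\in\mathbb R^k,\quad v_{n+1}=zv_1.$$
We compute its determinant by block elimination in two ways. All pivots are identity matrices.

Eliminating $v_n,\dots,v_2$ gives $\det(1-zM)$.

Alternatively, let $u_a\in\mathbb R^n$ collect the $a$-th components of $v_1,\dots,v_n$. For $k\ge3$ the system reads
$$u_1=xSu_m+\sigma Su_k,\qquad u_2=\lambda Su_1,\qquad u_a=Su_{a-1}\ \ (3\le a\le m),\qquad u_k=Su_m+Su_k.$$
Eliminating $u_2,\dots,u_m$ substitutes $u_m=\lambda S^{m-1}u_1$ and leaves the matrix
$$\begin{pmatrix}1-\lambda xS^m&-\sigma S\\ -\lambda S^m&B\end{pmatrix}.$$
For $k=2$ this is already the matrix of the system. Its two lower blocks commute, so its determinant is that of (2). ∎

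A cyclic shift of the indices preserves $\pi$. It also preserves $P$, because it conjugates $K$ by a power of $S$. So in (a) and (b) we may replace $T_k$ by its shift $T:(x,y)\mapsto(x^*,y^*)$, where
$$x_i^*=(1-t_i)\,\sigma_{i+m},\qquad y_i^*=t_{i+1}\,\sigma_{i+m+1},\qquad t_i=y_i/\sigma_i.\tag{3}$$

**Proof of (a).** Let $A^*,K^*$ be the matrices $A,K$ at the point $(x^*,y^*)$. By (3),
$$\sigma^{-1}A=(1-tB)S^m,\qquad A^*\sigma^{-1}=(1-Bt)S^m.\tag{4}$$
Therefore $B\sigma^{-1}A=(B-BtB)S^m=A^*\sigma^{-1}B$, and so
$$B\sigma^{-1}K=K^*\sigma^{-1}B.\tag{5}$$
Taking determinants and cancelling $(1-z)\det\sigma^{-1}$ gives $\det K=\det K^*$. ∎

## 4. The bracket: proof of (b)

**Invariance.** Define an involution $\rho$ in the coordinates $(x,y)$, and an involution $\tau$ in the coordinates $(\sigma,t)$, by
$$\rho:\ (x_i,y_i)\mapsto(x_{-i},\,y_{-1-i}),\qquad \tau:\ (\sigma_i,t_i)\mapsto(\sigma_{m-i},\,t_{-i}).$$
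Since $x=(1-t)\sigma$ and $y=t\sigma$, formula (3) says that $T=\rho\circ\tau$. We show that each factor sends $\pi$ to $-\pi$.

Any reflection of the indices changes the sign of a sum of the form $\sum_iZ_i\wedge Z_{i+l}$. Moreover, with $j=-1-i$, the map $\rho$ sends
$$Y_i\wedge(X_{i+l}-X_{i+1-l})\quad\text{to}\quad Y_j\wedge(X_{j+1-l}-X_{j+l}).$$
Hence $\rho_*\pi=-\pi$.

For $\tau$, put $E_i=X_i+Y_i$ and regroup (1) as
$$\pi=\sum_i\Big(Y_i\wedge(E_i-E_{i+m})-\sum_{l=1}^{m-1}E_i\wedge E_{i+l}\Big).$$
In the coordinates $(\sigma,t)$ we have $E_i=\sigma_i\,\partial/\partial\sigma_i$ and $Y_i=t_iE_i+D_i$, where $D_i=t_i(1-t_i)\,\partial/\partial t_i$. Thus
$$\pi=\sum_i\Big(D_i\wedge(E_i-E_{i+m})-t_i\,E_i\wedge E_{i+m}-\sum_{l=1}^{m-1}E_i\wedge E_{i+l}\Big).$$
With $j=-i$, the map $\tau$ sends $(t_i,D_i,E_i,E_{i+m})$ to $(t_j,D_j,E_{j+m},E_j)$. So all three sums change sign. Hence $\tau_*\pi=-\pi$, and $T_*\pi=\pi$.

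**Rank.** For a function $f$ put $\xi_i=X_if$, $\eta_i=Y_if$, and
$$\Phi_i=\sum_{l=0}^{m-1}\xi_{i-l}+\sum_{l=0}^{m}\eta_{i-l},\qquad \Psi_i=\Phi_i-\xi_i-\eta_i.$$
From (1) we read off
$$\begin{aligned}
\{f,x_i\}/x_i&=\sum_{l=1}^{m-1}(\xi_{i+l}-\xi_{i-l})+\sum_{l=1}^m(\eta_{i+l-1}-\eta_{i-l})=\Psi_{i+m}-\Psi_i,\\
\{f,y_i\}/y_i&=\sum_{l=1}^{m}(\xi_{i+l}-\xi_{i+1-l})+\sum_{l=1}^m(\eta_{i+l}-\eta_{i-l})=\Phi_{i+m}-\Phi_i.
\end{aligned}\tag{6}$$
The linear map $(\xi,\eta)\mapsto(\Psi,\Phi)$ is invertible. Indeed, if $\Psi=\Phi=0$, then $\xi+\eta=0$, and so $\eta_{i-m}=\Phi_i=0$.

The kernel of $a\mapsto a^{(m)}-a$ consists of the $d$-periodic sequences, so this map has rank $n-d$. By (6), $\pi$ has rank $2(n-d)$. ∎

Formula (6) also shows that the product of the $x_i$, or of the $y_i$, over any residue class modulo $d$ is a Casimir.

## 5. Involutivity: proof of (c)

Fix a point $(x,y)$ and numbers $\lambda,z$ with $zP(\lambda,z)\ne0$. Let $G=K^{-1}$. Substituting $B=K+\lambda A$ gives
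$$AGB=A+\lambda AGA=BGA.\tag{7}$$
Write $\operatorname{dg}U$ for the diagonal of a matrix $U$, and put
$$g=\operatorname{dg}G,\qquad h=\operatorname{dg}(SG),\qquad f=\log|P(\lambda,z)|.$$

**Lemma 2.** *$\{f,x\}=x\,(g^{(m)}-g)$ and $\{f,y\}=y\,(h^{(m)}-h)$.*

*Proof.* Since $df=\operatorname{tr}(dK\,G)$, in the notation of §4 we have
$$\xi=-\lambda\operatorname{dg}(xS^mG),\qquad \eta=-\lambda\operatorname{dg}(yS^{m+1}G).$$
For diagonal $a$, conjugation by $S^l$ shows that $\operatorname{dg}(GaS^l)=\operatorname{dg}(aS^lG)^{(-l)}$. So the diagonals of the equations $KG=1$ and $GK=1$ are
$$g-h+\xi+\eta=1,\qquad g-h^{(-1)}+\xi^{(-m)}+\eta^{(-m-1)}=1.$$
Subtracting gives
$$h-h^{(-1)}=\xi-\xi^{(-m)}+\eta-\eta^{(-m-1)}=\Phi-\Phi^{(-1)}.$$
Hence $\Phi_i-h_i$ does not depend on $i$. By the first equation, $\Psi_i-g_i=\Phi_i-h_i-1$ does not depend on $i$ either. Now apply (6). ∎

Any $n$ consecutive powers of $S$ occupy the $n$ different cyclic diagonals. Every $n\times n$ matrix is therefore a unique combination of these powers with diagonal coefficients. In particular,
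$$G=\sum_{l=0}^{n-1}\gamma_lS_z^l\quad\text{with $\gamma_l$ diagonal},\qquad g=\gamma_0,\qquad h=z\gamma_{n-1}^{(1)}.$$
Take a second parameter $w\ne0$. Let $A_w,B_w$ be $A,B$ with $S_w$ in place of $S_z$. Keeping the same coefficients $\gamma_l$, put
$$W=\sum_{l=0}^{n-1}\gamma_lS_w^l.$$

**Lemma 3.** *$A_wWB_w-B_wWA_w=(1-w/z)\,\{f,A_w\}$, where the bracket is taken entrywise.*

*Proof.* Moving diagonal factors to the left by the rule $S_wa=a^{(1)}S_w$, we get
$$A_wWB_w-B_wWA_w=\sum_{l=0}^{n+1}q_lS_w^{m+l},$$
with diagonal matrices $q_l$ that do not depend on $w$. The lowest and highest coefficients are, by Lemma 2,
$$q_0=x\big(\gamma_0^{(m)}-\gamma_0\big)=\{f,x\},\qquad q_{n+1}=-y\big(\gamma_{n-1}^{(m+1)}-\gamma_{n-1}^{(1)}\big)=-\{f,y\}/z.$$
For $w=z$ we have $W=G$, so the sum vanishes by (7). Since $S_z^n=z$, this determines the other coefficients:
$$q_n=-q_0/z,\qquad q_1=-zq_{n+1},\qquad q_l=0\quad(2\le l\le n-1).$$
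For general $w$, using $S_w^n=w$, the sum is therefore
$$(1-w/z)\big(\{f,x\}S_w^m+\{f,y\}S_w^{m+1}\big).\qquad ∎$$

**Proof of (c).** Let $G'=(B_w-\mu A_w)^{-1}$. By Lemma 3,
$$\begin{aligned}
(1-w/z)\,\{f,\log|P(\mu,w)|\}&=-\mu\operatorname{tr}\big(G'(A_wWB_w-B_wWA_w)\big)\\
&=-\mu\operatorname{tr}\big(W(B_wG'A_w-A_wG'B_w)\big).
\end{aligned}$$
This is zero by (7), applied at $(\mu,w)$. So the polynomial $\{P(\lambda,z),P(\mu,w)\}$ vanishes for generic values of its arguments, and hence identically. Its coefficients in $\lambda,z,\mu,w$ are the pairwise brackets of the $I_{ij}$. ∎

## 6. Independence: proof of (d)

**At most $n+d$ coefficients are nonconstant.** A term of $\det K$ takes from each row one of the summands $1$, $-S$, $-\lambda xS^m$, $-\lambda yS^{m+1}$. A nonzero $(a,b)$ entry of $S^l$ equals $z^{(a+l-b)/n}$. So, for a term in $\lambda^jz^p$, the chosen exponents of $S$ add up to $np$. Of these exponents, $j$ are $m$ or $m+1$ and the rest are $0$ or $1$. Thus
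$$jm\le np\le jm+n.$$
For each $j\in\{1,\dots,n\}$ this allows one value of $p$, or two if $n\mid jm$. The latter happens for exactly $d$ values of $j$. Since $P(0,z)=1-z$, at most $n+d$ coefficients of $P$ are nonconstant.

It remains to find one point at which the differentials of the coefficients have rank at least $n+d$. A nonzero minor of the Jacobian is a polynomial, so it is then nonzero on a dense Zariski open set.

**The point.** Use the linear coordinates $(x,\sigma)$. The cycles of $i\mapsto i+m$ on $\mathbb Z/n$ are the residue classes modulo $d$, each of length $\ell=n/d$. For $1\le s\le d$, let $c_s$ be the product of the $x_i$ with $i\equiv s\pmod d$. On the subspace $\sigma=0$, formula (2) gives
$$K=(1-\lambda xS^m)B,\qquad P=(1-z)\prod_{s=1}^d\big(1-\lambda^{\ell}z^{m/d}c_s\big).\tag{8}$$
We choose the point
$$\sigma=0,\qquad x_s=s+1\ \ (1\le s\le d),\qquad x_i=1\ \ (d<i\le n),$$
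at which $c_s=s+1$. Let $(\dot x,\dot\sigma)$ be a tangent vector at this point along which the derivative $\dot P(\lambda,z)$ vanishes identically. We show that $\dot\sigma=0$ and $\dot c_1=\dots=\dot c_d=0$. These are $n+d$ independent linear conditions, so this gives the required rank.

**Step 1: $\dot\sigma=0$.** Set $z=1$, $N=xS^m$ and $e=(1,\dots,1)^{\mathsf T}$. Then $Se=e$, and the adjugate of $B$ is $1+S+\dots+S^{n-1}=ee^{\mathsf T}$. By (8),
$$\operatorname{adj}K=ee^{\mathsf T}\operatorname{adj}(1-\lambda N).$$
Also by (8), $P(\lambda,1)$ vanishes on the whole subspace $\sigma=0$, so $\dot x$ does not contribute to its derivative. Writing $v=(\dot\sigma_1,\dots,\dot\sigma_n)^{\mathsf T}$ and using (2), we obtain
$$0=\dot P(\lambda,1)=-\lambda\operatorname{tr}\big(\operatorname{adj}K\cdot\dot\sigma S^{m+1}\big)=-\lambda\det(1-\lambda N)\;e^{\mathsf T}(1-\lambda N)^{-1}v.\tag{9}$$

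The matrix $N$ has $n$ distinct nonzero eigenvalues, namely the complex roots $\nu$ of the equations $\nu^\ell=s+1$ for $1\le s\le d$. An eigenvector $\psi_\nu$ has entries $1,\nu,\dots,\nu^{\ell-1}$ in positions $s+m,s+2m,\dots,s+\ell m$, and zeros elsewhere. Hence
$$e^{\mathsf T}\psi_\nu=\frac{\nu^\ell-1}{\nu-1}=\frac{s}{\nu-1}\ne0.$$
Expand $v=\sum_\nu b_\nu\psi_\nu$. Then (9) becomes
$$\sum_\nu\frac{b_\nu\,e^{\mathsf T}\psi_\nu}{1-\lambda\nu}=0.$$
The poles are distinct, so every $b_\nu$ is zero. Thus $\dot\sigma=0$.

**Step 2: $\dot c_s=0$.** The vector is now tangent to the subspace $\sigma=0$, so we may differentiate (8). With $u=\lambda^\ell z^{m/d}$, logarithmic differentiation gives
$$\sum_{s=1}^d\frac{\dot c_s}{1-(s+1)u}=0.$$
Again the poles are distinct, so every $\dot c_s$ is zero. This proves (d) and completes the proof of the theorem. ∎

## References

[FM] V. Fock, A. Marshakov, *Loop groups, clusters, dimers and integrable systems*, arXiv:1401.1606.

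[GD] I. Gelfand, L. Dickey, *The resolvent and Hamiltonian systems*, Funct. Anal. Appl. 11 (1977).

[GK] A. Goncharov, R. Kenyon, *Dimers and cluster integrable systems*, Ann. Sci. Éc. Norm. Supér. 46 (2013); arXiv:1107.5588.

[GSTV1] M. Gekhtman, M. Shapiro, S. Tabachnikov, A. Vainshtein, *Higher pentagram maps, weighted directed networks, and cluster dynamics*, Electron. Res. Announc. Math. Sci. 19 (2012); arXiv:1110.0472.

[GSTV2] M. Gekhtman, M. Shapiro, S. Tabachnikov, A. Vainshtein, *Integrable cluster dynamics of directed networks and pentagram maps*, Adv. Math. 300 (2016); arXiv:1406.1883.

[GSV] M. Gekhtman, M. Shapiro, A. Vainshtein, *Poisson geometry of directed networks in an annulus*, J. Eur. Math. Soc. 14 (2012).

[I1] A. Izosimov, *Pentagram maps and refactorization in Poisson–Lie groups*, Adv. Math. 404 (2022); arXiv:1803.00726.

[I2] A. Izosimov, *Dimers, networks, and cluster integrable systems*, Geom. Funct. Anal. 32 (2022); arXiv:2108.04975.

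[OST1] V. Ovsienko, R. Schwartz, S. Tabachnikov, *The pentagram map: a discrete integrable system*, Comm. Math. Phys. 299 (2010); arXiv:0810.5605.

[OST2] V. Ovsienko, R. Schwartz, S. Tabachnikov, *Liouville–Arnold integrability of the pentagram map on closed polygons*, Duke Math. J. 162 (2013); arXiv:1107.3633.

[Sch] R. Schwartz, *Discrete monodromy, pentagrams, and the method of condensation*, J. Fixed Point Theory Appl. 3 (2008); arXiv:0709.1264.

[So] F. Soloviev, *Integrability of the pentagram map*, Duke Math. J. 162 (2013); arXiv:1106.3950.

[vMM] P. van Moerbeke, D. Mumford, *The spectrum of difference operators and algebraic curves*, Acta Math. 143 (1979).
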